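\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title{Prescribed Kernels of the Baum-Connes Assembly Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kan-Thurston constructions and a Koszul complex of mapping spaces are used to build a torsion free group with the homology of a given rational Postnikov tower, whose Baum-Connes map annihilates every rational class not seen by the second Postnikov section. When the second homotopy group is torsion and the fundamental group is torsion free and coarsely embeddable, the rational kernel is determined exactly.
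\end{abstract}

\maketitle

\section{Introduction}

In~\cite{rosenthal}, Rosenthal showed that the Baum-Connes map of a discrete group $\Gamma$ is a split injection if the classifying space for proper actions has a suitable equivariant compactification. His work built on that of Carlsson and Pedersen~\cite{cp} and of Higson~\cite{higson}. Theorems of this kind were steps toward the conjecture that no hypothesis on $\Gamma$ is needed. That conjecture has recently been disproved: in~\cite{openai}, a torsion free group is constructed in which a two-dimensional torus carries a class of infinite order with trivial index.

The purpose of this paper is to find out how much of the conjecture survives. For a torsion free group, the Chern character turns the rationalized Baum-Connes map into a homomorphism
\[ \mu_\Gamma : H_*(B\Gamma;\Q) \to K_*(C^*_r\Gamma)\otimes\Q . \]
Given a space $X$, call a class $u\in H^*(X;\Q)$ {\it universal} if $f^*u$ vanishes on the kernel of $\mu_\Gamma$ for every countable torsion free group $\Gamma$ and every map $f:B\Gamma\to X$. Primary and higher rational cohomology operations, with or without local coefficients, are classes on Postnikov towers. So to ask for the universal classes on such towers is to ask which cohomological constructions yield the strong Novikov conjecture for all groups at once. For the maximal group $C^*$-algebra there are interesting examples. Hanke and Schick~\cite{hs}, following~\cite{cgm,mathai}, proved that all polynomials in classes of degree at most two have the corresponding property. For the reduced algebra, we show that nothing beyond the second homotopy group ever produces a universal class.

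\begin{theorem}
Let $X$ be a connected CW complex whose homotopy groups are countable, are rational vector spaces in degrees at least three, and vanish in all large degrees. Let $X\to P$ be its second Postnikov section. Then there are a countable torsion free group $\Gamma$ and a homology equivalence $B\Gamma\to X$ such that
\begin{enumerate}
\item[1.] $\mu_\Gamma$ vanishes on the kernel of $H_*(X;\Q)\to H_*(P;\Q)$;
\item[2.] if $\pi_2X$ is a torsion group, and $\pi=\pi_1X$ is torsion free and embeds coarsely in Hilbert space, then the kernel of $\mu_\Gamma$ is exactly the kernel of $H_*(X;\Q)\to H_*(B\pi;\Q)$.
\end{enumerate}
\end{theorem}

Thus every universal class on $X$ is pulled back from $P$. In the situation of the second statement, the universal classes are precisely those that come from the fundamental group. This can be compared with Gromov's mapping theorem in bounded cohomology~\cite{gromov}. We also show that every countable torsion free group embeds, without losing any rational homology in degrees at least two, in a group whose Baum-Connes map is rationally zero in all positive degrees.

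The proof starts from a simple observation. If the index of a class $b$ vanishes, then so does the index of every product $b\times y$. There is no reason for a general homology class of $X$ to have this form. However, commuting copies of the group of~\cite{openai} give trivializations of the Mishchenko bundle that commute with one another. These can be glued along a cube of mapping spaces. The classes killed in this way are the boundaries in a Koszul complex, and the relevant summand of that complex turns out to be dual to the de Rham complex of a Sullivan algebra. The Poincar\'e lemma then finishes the argument. Its role is similar to the one it plays in Goodwillie's theorem on periodic cyclic homology~\cite{goodwillie}.

The limits of the result should be stated clearly. All of the vanishing statements rest on the main theorem of the preprint~\cite{openai}, which is quoted as Theorem~\ref{input} and is not reproved here. Our groups are only shown to be countable. We do not determine the universal classes on $P$ in general. Most importantly, we do not decide whether the assembly map for the {\it maximal} group $C^*$-algebra is always rationally injective.

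Section 2 recalls the description of the assembly map by bundles, proves a relative Kan-Thurston theorem, and collects what is needed about Sullivan models. In Section 3, the Koszul complex is defined, and it is shown that its boundaries can be placed in the kernel of an assembly map. The classes that must survive are also identified there. Section 4 contains the proof of the main theorem, the central step being a computation of the Koszul complex of a single fiber.

\section{Preliminaries}

We pass between simplicial sets and their realizations without comment. Chains are normalized, and chains and homology have rational coefficients unless otherwise indicated. The cross product of chains is the shuffle product, which is strictly associative and graded commutative. A {\it homology equivalence} is a map that induces an isomorphism on homology for every local coefficient system on its target.

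\subsection{The Assembly Map and Bundles}

Let $A$ be a unital $C^*$-algebra, and let $U(A)$ be its unitary group with the norm topology. A principal $U(A)$-bundle over a CW complex $Z$ determines a bundle of free Hilbert $A$-modules of rank one. Pairing with this bundle defines a homomorphism $K_*(Z)\to K_*(A)$, where $K$-homology is taken with compact supports. It is natural in $Z$ and in $A$. If $\Gamma$ is torsion free, $Z=B\Gamma$ and $A=C^*_r\Gamma$, then the bundle induced from the universal cover is the {\it Mishchenko bundle}, and pairing with it is the Baum-Connes map~\cite{land}. In particular, $\mu_\Gamma$ is natural for injective homomorphisms. Write $M_s$ for the algebra of complex $s\times s$ matrices.

\begin{lem}\label{extend}
Let $\Gamma$ be torsion free, and let $Z$ be a CW complex containing $B\Gamma$. Suppose that, for some $s$, the $U(C^*_r\Gamma\otimes M_s)$-bundle induced from the universal cover of $B\Gamma$ along $g\mapsto g\otimes 1$ extends over $Z$. Then $\mu_\Gamma$ vanishes on the kernel of $H_*(B\Gamma)\to H_*(Z)$.
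\end{lem}

\begin{proof}
Pairing with the extension gives a map $H_*(Z)\to K_*(C^*_r\Gamma)\otimes\Q$. Its composition with $H_*(B\Gamma)\to H_*(Z)$ is $s\mu_\Gamma$.
\end{proof}

\subsection{Aspherical Extensions}

Call a CW complex {\it admissible} if it is countable, connected and aspherical, and its fundamental group is torsion free. Finite products of admissible complexes are admissible. We will often use Whitehead's theorem in the following form. If two admissible complexes are glued along an admissible subcomplex that is $\pi_1$-injective in each, then the union is admissible, and both pieces are $\pi_1$-injective in it.

Two further results are needed. The first is Leary's version~\cite[Theorem A]{leary} of the Kan-Thurston theorem~\cite{kt}. It assigns to a countable connected simplicial complex $Y$ an admissible complex $TY$ and a homology equivalence $TY\to Y$. The assignment is natural for inclusions, and $TL\subset TY$ is $\pi_1$-injective for each connected subcomplex $L$.

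The second is that every countable torsion free group $H$ embeds in a countable torsion free acyclic group. To see this, form the HNN extension of $H\times H$ with two stable letters, conjugating $H\times 1$ to $1\times H$ and to the diagonal, and iterate. The union is mitotic, and is therefore acyclic by~\cite[Section 4]{bdh}.

\begin{lem}\label{kt}
Let $Y$ be a connected space with countable homotopy groups, let $L$ be admissible, and let $f:L\to Y$ be a map. Then $L$ is a $\pi_1$-injective subcomplex of an admissible complex $K$ such that $f$ extends to a homology equivalence $K\to Y$.
\end{lem}

\begin{proof}
Up to weak equivalence, $f$ is an inclusion $L_0\subset Y_0$ of countable connected simplicial complexes. Embed $\pi_1TL_0$ in a countable torsion free acyclic group $A$. Let $K$ be the double mapping cylinder of
\[ L\times BA \longleftarrow TL_0 \longrightarrow TY_0, \]
where the components of the left map are $TL_0\to L_0\simeq L$ and the map induced by the embedding. Both maps are $\pi_1$-injective. Hence $K$ is admissible and contains $L$ as a $\pi_1$-injective subcomplex. The maps $L\times BA\to L\to Y$ and $TY_0\to Y$ agree on $TL_0$ up to homotopy, so they define a map $K\to Y$ extending $f$. Since $A$ is acyclic, $TL_0\to L\times BA$ is an isomorphism on homology with any coefficients pulled back from $Y$. The same is then true of $TY_0\to K$, and the lemma follows.
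\end{proof}

\subsection{Sullivan Models}\label{models}

Let $\langle M\rangle$ denote the spatial realization of a commutative differential graded algebra $M$. Elements of $M$ define polynomial forms on $\langle M\rangle$. If $M$ is a Sullivan algebra of finite type with generators in positive degrees, then integration is a quasi-isomorphism from $M$ to the cochains of $\langle M\rangle$~\cite{bg}. Put
\[ W=\langle \Q[x]\rangle, \qquad |x|=2. \]
This is a model for $K(\Q,2)$. Let $t:W\to W$ be the map with $t^*x=2x$.

Let $M=(\bigwedge V,d)$ be a minimal algebra, where $V$ is finite dimensional and concentrated in degrees at least three. Fix a homogeneous basis of $V$. For a finite set $S$, let $M_S$ be the free graded commutative algebra on symbols $v_\alpha$ of degree $|v|-2|\alpha|$. Here $v$ runs through the basis, and $\alpha\in\mathbb{N}^S$ runs through the multi-indices for which this degree is positive. For all other $\alpha$, set $v_\alpha=0$. Define an algebra map
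\[ {\rm ev}_S:M\to \Q[x_i : i\in S]\otimes M_S, \qquad v\mapsto \sum_\alpha x^\alpha\otimes v_\alpha, \]
and let $dv_\alpha$ be the coefficient of $x^\alpha$ in ${\rm ev}_S(dv)$. This is consistent when $|v|-2|\alpha|\le 0$, because the coefficient is then decomposable of degree at most one, and so is zero. Thus $M_S$ is a Sullivan algebra of finite type, and ${\rm ev}_S$ is a chain map. We identify $v$ with $v_0$.

The map ${\rm ev}_S$ induces $W^S\times\langle M_S\rangle\to\langle M\rangle$. We use the following case of the standard model for mapping spaces~\cite{haefliger,bs,berglund}: the adjoint
\begin{equation}\label{mapmodel}
\langle M_S\rangle\to \Map_0(W^S,\langle M\rangle)
\end{equation}
is a weak homotopy equivalence. The subscript denotes the component of the constant maps.

For $i\in S$, give $v_\alpha$ the {\it $i$-weight} $\alpha_i$, and extend additively to monomials. The differential preserves all weights. Under~\eqref{mapmodel}, precomposition with $t$ in the $i$th variable corresponds to multiplication by $2^w$ on elements of $i$-weight $w$.

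\section{Key Facts}

\subsection{A Homology Sphere with Trivial Mishchenko Bundle}

The analytic input to the paper is the following.

\begin{theo}\cite[Theorem 1.1]{openai}\label{input}
There are a finitely generated torsion free group $G$, an injection $\Z^2\to G$, and a class $c\in H^2(BG;\Z)$ that evaluates to $1$ on the resulting torus $T^2$, such that the image in $K_0(BG)$ of the spin Dirac class of $T^2$ is sent to zero in $K_0(C^*_rG)$ by the Baum-Connes map.
\end{theo}

We first convert this statement about $K$-theory into one about bundles.

\begin{lem}\label{sphere}
There are an admissible complex $B$ with fundamental group $\Lambda$, a finite subcomplex $\Sigma\subset B$, a $2$-cycle $b$ in $\Sigma$, a map $c:B\to W$, and an integer $r\geq1$ such that
\begin{enumerate}
\item[i.] $\int_b c^*x=1$, and
\item[ii.] the $U(C^*_r\Lambda\otimes M_r)$-bundle induced from the universal cover of $B$ is trivial over $\Sigma$.
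\end{enumerate}
\end{lem}

\begin{proof}
Choose a countable model for $BG$ containing $T^2$ as a subcomplex. Let $E$ be the presentation complex of Higman's group. It is finite, aspherical and acyclic~\cite{dv}. For each of the two coordinate circles of $T^2$, attach a copy of $E$ to $BG$ by a cylinder joining that circle to a generator of $\pi_1E$. The result $B$ is admissible, and $G$ injects into $\Lambda$. Let $\Sigma$ be the union of $T^2$ with the two attached pieces. By the Mayer-Vietoris sequence, $\Sigma$ is an integral homology $2$-sphere with fundamental cycle $b=[T^2]$, and the class $c$ extends over $B$. This proves (i).

Put $A=C^*_r\Lambda$. Let $\mathcal{L}$ be the Mishchenko bundle over $\Sigma$, and let $\mathbf{1}$ be the trivial bundle of rank one. The group $K_0(\Sigma)$ is freely generated by a point and the Dirac class of $T^2$, and $K_1(\Sigma)=0$. By the K\"unneth theorem, the pairing identifies $K_0(C(\Sigma)\otimes A)$ with $\Hom(K_0(\Sigma),K_0(A))$. The class $[\mathcal{L}]-[\mathbf{1}]$ pairs trivially with a point. It also pairs trivially with the Dirac class, by Theorem~\ref{input} and because the Dirac operator of $T^2$ has index zero. Therefore $\mathcal{L}\oplus\mathbf{1}^k\cong\mathbf{1}\oplus\mathbf{1}^k$ for some $k$.

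A standard cancellation argument now applies. Since $\Sigma$ is compact and $\mathcal{L}$ is locally trivial, $\mathbf{1}^k$ is a summand of $\mathcal{L}^l$ for some $l\geq k$. So one copy of $\mathcal{L}$ can be exchanged for $\mathbf{1}$ in the presence of either $\mathcal{L}^l$ or $\mathbf{1}^l$. Hence
\[ \mathcal{L}^{2l}\cong \mathcal{L}^l\oplus\mathbf{1}^l\cong\mathbf{1}^{2l}. \]
By polar decomposition, the isomorphism can be taken to be unitary. This proves (ii) with $r=2l$.
\end{proof}

\subsection{Cubical Systems and Their Koszul Complexes}

Let $R$ be a space. An {\it $R$-system} $Y$ of size $N$ consists of spaces $Y_S$, one for each $S\subset\{1,\dots,N\}$, and maps
\[ a_i:R\times Y_{S\cup\{i\}}\to Y_S \qquad (i\notin S) \]
satisfying $a_i(w,a_j(w',y))=a_j(w',a_i(w,y))$ for $i\ne j$. For a chain $u$ in $R$, write $u_i(y)=(a_i)_*(u\times y)$. Operators of this kind with different indices commute in the graded sense.

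Let $\epsilon_1,\dots,\epsilon_N$ be exterior variables of degree three. Let $\epsilon_S$ be the ordered product over $S$, and let $\delta_i=\partial/\partial\epsilon_i$. Given $2$-cycles $b^1,\dots,b^N$ in $R$, the {\it Koszul complex} of $Y$ is
\[ \cK(Y)=\bigoplus_S \epsilon_S\otimes C_*(Y_S), \qquad\text{with differential}\qquad \partial+\sum_i\delta_i\,b^i_i . \]
The usual sign rule is in force. The summand $C_*(Y_\emptyset)$ is a subcomplex, and we put
\[ \cN(Y)=\ker\big(H_*(Y_\emptyset)\to H_*(\cK(Y))\big). \]
By filtering by $|S|$, one sees that a map of systems which is a homology isomorphism on each $Y_S$ induces a quasi-isomorphism of Koszul complexes.

\begin{lem}\label{change}
If $b^i$ is replaced by $b^i+\partial h$, then $1+\delta_ih_i$ is an isomorphism from the old Koszul complex to the new one. It is the identity on $C_*(Y_\emptyset)$.
\end{lem}

\begin{proof}
The operator $\delta_ih_i$ has degree zero and square zero. It commutes with each $\delta_jb^j_j$, and its product with $\delta_i(\partial h)_i$ is zero. Its commutator with $\partial$ is $[\partial,\delta_ih_i]=-\delta_i(\partial h)_i$. The statement follows.
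\end{proof}

For a $W$-system, we take all of the $b^i$ to be one fixed cycle on which $x$ has integral $1$. By Lemma~\ref{change}, $\cN(Y)$ does not depend on this choice.

\subsection{Realizing a System by Groups}

\begin{prop}\label{realize}
Let $Y$ be a $W$-system in which each $Y_S$ is connected and has countable homotopy groups. Then there are an admissible complex $K$ and a homology equivalence $K\to Y_\emptyset$ such that $\mu_{\pi_1K}$ vanishes on $\cN(Y)$.
\end{prop}

\begin{proof}
Use the notation of Lemma~\ref{sphere}, and regard $Y$ as a $B$-system by means of $c$. Write $I=\{1,\dots,N\}$. The proof has three steps.

{\it Step 1.} We construct a $B$-system of admissible complexes $K_S$, whose structure maps are $\pi_1$-injective inclusions, and a map of systems consisting of homology equivalences $K_S\to Y_S$.

Proceed by downward induction on $|S|$. Obtain $K_I$ by applying Lemma~\ref{kt} to a point of $Y_I$. Let $S\neq I$, and suppose that $K_T$ has been constructed for every $T\supsetneq S$. Set
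\[ L_S=\operatornamewithlimits{colim}_{T\supsetneq S}\ B^{T-S}\times K_T . \]
As part of the induction, assume that $L_T$ is a $\pi_1$-injective subcomplex of $K_T$ whenever $S\subsetneq T\ne I$. For a nonempty family $\cF$ of proper supersets of $S$ that is closed under enlargement, let $L(\cF)\subset L_S$ be the colimit over $T\in\cF$. We claim that each $L(\cF')$ is admissible, and that $L(\cF)$ is $\pi_1$-injective in $L(\cF')$ whenever $\cF\subset\cF'$.

The claim is proven by induction on the size of $\cF'$. It is clear when $\cF'=\{I\}$. Otherwise we may assume that $\cF\neq\cF'$. Choose $T$ minimal in $\cF'-\cF$. Then $T\neq I$, and $T$ is minimal in $\cF'$. The complex $L(\cF')$ is the union of $L(\cF'-\{T\})$ and $B^{T-S}\times K_T$ along
\[ B^{T-S}\times L_T=L(\{T' : T'\supsetneq T\}). \]
This subcomplex is admissible and $\pi_1$-injective in the first piece by the induction on $\cF'$. It is $\pi_1$-injective in the second by the assumption on $K_T$. Whitehead's theorem proves the claim.

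In particular, $L_S$ is admissible. The maps $B^{T-S}\times K_T\to B^{T-S}\times Y_T\to Y_S$ are compatible, and so define a map $L_S\to Y_S$. Lemma~\ref{kt} now supplies $K_S$.

Put $K=K_\emptyset$, $\Gamma=\pi_1K$ and $\Gamma_S=\pi_1K_S$, using base points determined by those of $B$ and $K_I$. The group $\Gamma$ contains the $\Gamma_S$, together with commuting copies $\Lambda_1,\dots,\Lambda_N$ of $\Lambda$. Moreover, $\Gamma_S$ commutes with $\Lambda_i$ for each $i\in S$.

{\it Step 2.} We extend the Mishchenko bundle of $K$. Let $B'$ be the union of $B$ and the cone on $\Sigma$. Form a complex $Z$ from $K$ by attaching the spaces $(B')^S\times K_S$ in order of increasing $|S|$. The attaching subcomplex consists of the points with at least one coordinate in $B$. Where the $i$th coordinate lies in $B$, the attaching map is given by $a_i$.

Let $U_0=U(C^*_r\Lambda\otimes M_r)$. By Lemma~\ref{sphere}, the $U_0$-bundle induced from the universal cover $\widetilde B$ extends to a bundle $Q$ over $B'$. Let $A=C^*_r\Gamma\otimes M_r^{\otimes N}$. Since $\Lambda_i$ is a subgroup of $\Gamma$, there is an inclusion $C^*_r\Lambda_i\subset C^*_r\Gamma$. Together with the $i$th matrix factor, it gives a continuous homomorphism $\rho_i:U_0\to U(A)$ extending $\Lambda_i\subset U(A)$. The images of the $\rho_i$ commute with each other, and $\rho_i(U_0)$ commutes with $\Gamma_S$ when $i\in S$. We therefore have homomorphisms
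\[ U_0^S\times\Gamma_S\to U(A). \]
Let $P_S$ be the $U(A)$-bundle over $(B')^S\times K_S$ induced from $Q^S\times\widetilde K_S$.

If $S\subset T$, then the restrictions of $P_S$ and $P_T$ to $(B')^S\times B^{T-S}\times K_T$ are both induced from the bundle $Q^S\times\widetilde B^{T-S}\times\widetilde K_T$. In both cases the induction is along the same homomorphism $U_0^S\times\Lambda^{T-S}\times\Gamma_T\to U(A)$. This identifies the two restrictions, and the identifications are transitive for $S\subset S'\subset T$. Thus the $P_S$ glue, one attachment at a time, to a bundle over $Z$ that extends $P_\emptyset$. By Lemma~\ref{extend}, $\mu_\Gamma$ vanishes on the kernel of $H_*(K)\to H_*(Z)$.

{\it Step 3.} Choose a $3$-chain $\hat b$ in the cone on $\Sigma$ with $\partial\hat b=b$. Form the Koszul complex of the system $(K_S)$ using the cycle $b$. The formula
\[ \epsilon_S\otimes y\mapsto \hat b\times\dots\times\hat b\times y\in C_*\big((B')^S\times K_S\big) \]
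defines a chain map from this complex to $C_*(Z)$. Indeed, the terms of the boundary in which a factor $\hat b$ is replaced by $b$ are identified in $Z$ with the terms $\delta_ib_i$ of the differential. This chain map extends the inclusion of $C_*(K)$, so $\cN((K_S))$ maps to zero in $H_*(Z)$. By Step 1, the homology equivalence $K\to Y_\emptyset$ identifies $\cN((K_S))$ with $\cN(Y)$.
\end{proof}

\begin{coro}\label{combine}
Let $Y^1,Y^2,\dots$ be systems as in Proposition~\ref{realize}, all having $Y^j_\emptyset=X$, and let $L\to X$ be a map from an admissible complex. Then there are a countable torsion free group $\Gamma$ containing $\pi_1L$ and a homology equivalence $B\Gamma\to X$ extending the given map, such that $\mu_\Gamma$ vanishes on every $\cN(Y^j)$.
\end{coro}

\begin{proof}
Let $K^j\to X$ be given by the proposition. Join each $K^j$ to $L$ by an arc, extend the maps to $X$ over the arcs, and apply Lemma~\ref{kt}. Each inclusion $K^j\subset B\Gamma$ is $\pi_1$-injective and is an isomorphism on homology over $X$. Now use the naturality of $\mu$.
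\end{proof}

\subsection{Classes That Survive}

The next lemma is an instance of a known use of ${\rm II}_1$ factors; compare~\cite{aas}.

\begin{lem}\label{survive}
Let $\varphi:\Gamma\to\pi$ be a homomorphism of countable torsion free groups, where $\pi$ embeds coarsely in Hilbert space. If $\mu_\Gamma(z)=0$, then $\varphi_*z=0$ in $H_*(B\pi)$.
\end{lem}

\begin{proof}
Embed $C^*_r\Gamma$ unitally in a ${\rm II}_1$ factor $\mathcal{M}$. By Fell absorption, $g\mapsto g\otimes\varphi(g)$ extends to a homomorphism $C^*_r\Gamma\to\mathcal{M}\otimes C^*_r\pi$. It sends $\mu_\Gamma(z)$ to the pairing of $z$ with the tensor product of a flat $\mathcal{M}$-bundle of rank one and the pullback of the Mishchenko bundle of $\pi$.

Restrict to a finite subcomplex carrying $z$. Since $K_0(\mathcal{M})=\R$ and $K_1(\mathcal{M})=0$, the $K$-theory class of an $\mathcal{M}$-bundle there is determined by its real Chern character. By Chern-Weil theory~\cite{schick}, the flat bundle has the same class as the trivial one. So the image of $\mu_\Gamma(z)$ is the image of $\varphi_*z$ under
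\[ H_*(B\pi;\Q)\to K_*(B\pi)\otimes\R\to K_*(\mathcal{M}\otimes C^*_r\pi)\otimes\Q, \]
where the second map is assembly with coefficients in $\mathcal{M}$. The assembly map of $\pi$ is injective for all separable coefficient algebras~\cite[Theorem 6.1]{sty}. By passing to the limit over separable subalgebras, it is injective for $\mathcal{M}$. Both maps above are therefore injective.
\end{proof}

\section{The Main Theorem}

\begin{theorem}
Let $X$ be a connected CW complex whose homotopy groups are countable, are rational vector spaces in degrees at least three, and vanish in all large degrees. Let $X\to P$ be its second Postnikov section. Then there are a countable torsion free group $\Gamma$ and a homology equivalence $B\Gamma\to X$ such that
\begin{enumerate}
\item[1.] $\mu_\Gamma$ vanishes on the kernel of $H_*(X;\Q)\to H_*(P;\Q)$;
\item[2.] if $\pi_2X$ is a torsion group, and $\pi=\pi_1X$ is torsion free and embeds coarsely in Hilbert space, then the kernel of $\mu_\Gamma$ is exactly the kernel of $H_*(X;\Q)\to H_*(B\pi;\Q)$.
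\end{enumerate}
\end{theorem}

In any fixed range of degrees, the hypotheses are no restriction. Given a countable connected complex and an integer $n$, rationalize the fibers of the map to its second Postnikov section and then pass to a high Postnikov section. This yields a space $X$ as in the theorem, with the same $\pi_1$ and $\pi_2$ and with the same rational homology through degree $n$. No nilpotence, formality or finiteness assumption is made, and $\pi_1X$ may act on the higher homotopy groups in any way. If $X$ is $2$-connected, then $\mu_\Gamma$ is zero in all positive degrees. If $X$ is simply connected, then every universal class lies in the subring generated by $H^2(X;\Q)$, which is the subring of Hanke and Schick.

When $X$ is a product of Eilenberg-Mac Lane spaces, systems of size one suffice, and they dispose of this subring as well.

\begin{coro}\label{embed}
Every countable torsion free group $\Gamma_0$ embeds in a countable torsion free group $\Gamma$ such that $H_k(B\Gamma_0)\to H_k(B\Gamma)$ is injective for all $k\geq2$, and $\mu_\Gamma$ is zero on $H_k(B\Gamma)$ for all $k\geq1$.
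\end{coro}

\begin{proof}
Let $V_k=H_k(B\Gamma_0)$, and let $X=\prod_{k\geq2}K(V_k,k)$, regarded as a simplicial abelian group. The tautological map $B\Gamma_0\to X$ is injective on $H_k$ for $k\geq2$. The Pontryagin algebra $H_*(X)$ is generated by the $V_k$.

For $v\in V_k$, let $J=K(\Q,k-2)$ if $k>2$, and let $J$ be a point if $k=2$. The cup product gives a map $\theta:W\times J\to X$ that sends the product of the fundamental classes to $v$. Define a system of size one by $Y_\emptyset=X$, $Y_{\{1\}}=J\times X$ and $a_1(w,j,\xi)=\theta(w,j)+\xi$. Then $\cN(Y)$ contains $v\cdot H_*(X)$. Apply Corollary~\ref{combine} to all of these systems, with $L=B\Gamma_0$.
\end{proof}

For $\Gamma_0=\Z^2$, the group obtained has the homology of $K(\Q,2)$. Its maximal assembly map is rationally injective in every degree by~\cite{hs}, whereas $\mu_\Gamma$ is zero in every positive degree.

\subsection{The Proof}

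Represent $X\to P$ by a Kan fibration. Its fiber $F$ is $2$-connected and rational. Choose $m$ so that $\pi_jF=0$ for $j>m$.

Fix $n\geq1$, and put $N=n$. For $S\subset\{1,\dots,N\}$, let $Y_S$ be the space of maps $W^S\to X$ that land in a single fiber and are null-homotopic in that fiber. Evaluation in the $i$th variable makes $Y=Y(X/P)$ a $W$-system with $Y_\emptyset=X$. Each $Y_S$ fibers over $P$ with fiber $\Map_0(W^S,F)$, and the structure maps are maps over $P$. Write $Y(F)$ for the system of fibers. The homotopy groups of $\Map_0(W^S,F)$ are built from finitely many of the groups $H^k(W^S;\pi_jF)$, and $H^k(W^S;\Q)$ is finite dimensional. Hence each $Y_S$ is connected and has countable homotopy groups.

We will show that $\cN(Y)$ contains the kernel of $H_n(X)\to H_n(P)$. This is done with an operator on $\cK(Y)$ that fixes the chains of $X$.

Let $b$ be the chosen cycle in $W$. For $i\in S$, let $\tau_i:Y_S\to Y_S$ be precomposition with $t$ in the $i$th variable, so that $a_i(w,\tau_iy)=a_i(tw,y)$. Let $\phi_i$ act on $\epsilon_S\otimes C_*(Y_S)$ by $\frac12(\tau_i)_*$ if $i\in S$, and by the identity otherwise. Then $\phi_i$ is a chain map to $\cK(Y)$ from the Koszul complex in which $b^i$ has been replaced by $\frac12t_*b$. Choose $h$ with $\partial h=\frac12t_*b-b$. By Lemma~\ref{change},
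\[ \psi_i=\phi_i\circ(1+\delta_ih_i) \]
is a chain endomorphism of $\cK(Y)$. The symmetric group $\mathfrak{S}_N$ also acts on $\cK(Y)$, by permuting the variables of the mapping spaces and the $\epsilon_i$. Choose a rational polynomial $g$ such that $g(1)=1$, and $g(2^{w-1})=0$ for all integers $w\ne1$ with $0\le w\le m(n+1)$. Define
\[ e=\Big(\frac1{N!}\sum_{\sigma\in\mathfrak{S}_N}\sigma\Big)\circ g(\psi_1)\circ\dots\circ g(\psi_N). \]
This chain map is the identity on $C_*(X)$. It is natural in the fibration, and in particular it acts on $\cK(Y(F))$. The following is proven in the next subsection.

\begin{theo}\label{fiber}
The operator $e$ is zero on $H_q(\cK(Y(F)))$ for $0<q\leq n$.
\end{theo}

\begin{proof}[Proof of the main theorem]
Filter each $Y_S$ by the preimages of the skeleta of $P$. This gives a filtration of $\cK(Y)$ by subcomplexes, which is preserved by $e$. Over a simplex of $P$, the Koszul complex is quasi-isomorphic to that of a fiber. The usual construction therefore gives a first quadrant spectral sequence
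\[ E^2_{p,q}=H_p\big(P;H_q(\cK(Y(F)))\big)\Longrightarrow H_{p+q}(\cK(Y)). \]
The operator $e$ acts on it through the coefficients, and it receives a map from the Serre spectral sequence of $X\to P$.

Suppose that $z\in H_n(X)$ maps to zero in $H_n(P)$. Then $z$ has filtration at most $n-1$, and so does its image $\bar z\in H_n(\cK(Y))$. By Theorem~\ref{fiber}, $e$ is zero on $E^\infty_{p,n-p}$ for all $p\le n-1$. Hence $e^n\bar z=0$. But $e\bar z=\bar z$, since $e$ is the identity on $C_*(X)$. Therefore $z\in\cN(Y)$.

We now have one system for each $n\geq1$. Applying Corollary~\ref{combine} to all of them, with $L$ a point, proves the first statement. If $\pi_2X$ is torsion, then $P\to B\pi$ is an isomorphism on rational homology. So the kernel of $\mu_\Gamma$ contains the kernel of $H_*(X)\to H_*(B\pi)$. The opposite inclusion is Lemma~\ref{survive}.
\end{proof}

\subsection{The Koszul Complex of a Fiber}

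It remains to prove Theorem~\ref{fiber}. We first reduce to the case in which $\pi_*F$ is finite dimensional. Choose a countable CW model of $F$ with one vertex and no cells of dimension one or two, and exhaust it by finite subcomplexes. Their rationalized $m$th Postnikov sections form a sequence of $2$-connected spaces $F_j$, with finite dimensional homotopy, whose homotopy colimit is $F$. The functors $H^k(W^S;-)$ commute with direct limits of rational vector spaces. By induction on the Postnikov tower, $\Map_0(W^S,F)$ is the homotopy colimit of the $\Map_0(W^S,F_j)$. So every homology class of $\cK(Y(F))$ comes from some $\cK(Y(F_j))$, and $e$ is natural.

We may therefore assume that $F=\langle M\rangle$, with $M=(\bigwedge V,d)$ as in Section~\ref{models} and with $V$ in degrees at most $m$. Let ${\bf i}$ denote the multi-index that is $1$ at $i$ and $0$ elsewhere. For $i\notin S$, the maps of differential graded algebras
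\[ M_S\to\Q[x_i]\otimes M_{S\cup\{i\}},\qquad v_\alpha\mapsto\sum_{k\geq0}x_i^k\otimes v_{\alpha+k{\bf i}}, \]
make the spaces $\langle M_S\rangle$ into a $W$-system. The weak equivalences~\eqref{mapmodel} form a map from this system to $Y(F)$, which commutes with the $\tau_i$ and with $\mathfrak{S}_N$. The coefficient of $x_i$ in the displayed map is a derivation $\partial_i:M_S\to M_{S\cup\{i\}}$ of degree $-2$. It commutes with $d$, and $\partial_i\partial_j=\partial_j\partial_i$.

Let $\eta_1,\dots,\eta_N$ be exterior variables of degree three, and put
\[ C=\bigoplus_S\eta_S\,M_S,\qquad D=d+\sum_i\eta_i\partial_i . \]
Here $\eta_i\partial_i$ is zero on the summands with $i\in S$. Then $C$ is a subalgebra of $\bigwedge(\eta_1,\dots,\eta_N)\otimes M_{\{1,\dots,N\}}$, the operator $D$ is a derivation, and $D^2=0$. The symmetric group acts by permuting the indices.

\begin{lem}\label{dual}
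There is an isomorphism $H^q(C)\cong\Hom\big(H_q(\cK(Y(F))),\Q\big)$ with the following property. The transpose of $\psi_i$ is induced by the operator on $C$ that is multiplication by $2^{w-1}$ on the elements of $\eta_SM_S$ of $i$-weight $w$ if $i\in S$, and is the identity on $\eta_SM_S$ if $i\notin S$. The isomorphism also respects the actions of $\mathfrak{S}_N$.
\end{lem}

\begin{proof}
We may compute with the system $(\langle M_S\rangle)$. Pair $\eta_S\omega$ with $\epsilon_S\otimes y$ by integrating $\omega$ over $y$, with the standard signs. Fubini's theorem gives
\[ \int_{u\times y}x^k\otimes\omega=\int_ux^k\cdot\int_y\omega . \]
For $u=b$, this shows that $b_i$ is transposed to $\partial_i$. So integration defines an equivariant chain map from $C$ to the dual of the Koszul complex. It is a quasi-isomorphism on each summand, and hence a quasi-isomorphism. For $u=h$, the right side is always zero, because $h$ has odd degree. Thus $\delta_ih_i$ is transposed to zero on $C$. Finally, $\tau_i$ acts by $2^w$ on elements of $i$-weight $w$.
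\end{proof}

Let $C^1\subset C$ be the span of the monomials in the $\eta_SM_S$ that have $i$-weight exactly one for every $i\in S$. It is a subalgebra, and it is closed under $D$ and under $\mathfrak{S}_N$. Let $\Omega$ be its subalgebra of $\mathfrak{S}_N$-invariants.

\begin{lem}\label{poincare}
$H^q(\Omega)=0$ for $0<q\le n$.
\end{lem}

\begin{proof}
For $v\in V$, put $\bar v=\sum_i\eta_iv_{\bf i}\in\Omega$. Since $|v|\geq3$, each $v_{\bf i}$ has positive degree, and so is one of the free generators when $v$ is a basis element. Notice that $Dv=dv+\bar v$. Let $\bar V$ be a copy of $V$ with degrees raised by one, and consider the algebra map
\[ \kappa:{\textstyle\bigwedge}(V\oplus\bar V)\to\Omega . \]

We show that $\kappa$ is onto. A monomial in $C^1$ is a product of elements of $V$ and elements $\eta_Tv_T$. Here the sets $T$ are nonempty and pairwise disjoint, and $v_T$ is indexed by the characteristic function of $T$. If some $T$ has at least two elements, then a transposition inside $T$ changes the sign of the monomial, and the average of the monomial over $\mathfrak{S}_N$ is zero. If every $T$ has one element, then the average is a multiple of the product obtained by replacing each $\eta_iv_{\bf i}$ by $\bar v$. So all averages lie in the image of $\kappa$.

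Next, $\kappa$ sends $\bigwedge V\otimes\bigwedge^k\bar V$ into the summands with $|S|=k$. If $k\le N$, its component at $S=\{1,\dots,k\}$ is, up to signs, the graded symmetrization map
\[ {\textstyle\bigwedge V\otimes\bigwedge^k\bar V}\to{\textstyle\bigwedge V}\otimes\bar V^{\otimes k}. \]
This map is injective over $\Q$. Since $\bar V$ lies in degrees at least four and $N=n$, it follows that $\kappa$ is an isomorphism in degrees at most $n+1$.

Replacing each generator $\bar v$ by $\bar v+dv$ is an automorphism of $\bigwedge(V\oplus\bar V)$. Therefore, through degree $n+1$, $\Omega$ is the free graded commutative algebra on $V$ and $DV$, with differential $v\mapsto Dv$. This is the algebraic de Rham complex of a free algebra, and it has no cohomology in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fiber}]
A monomial of $C$ of degree at most $n$ involves at most $n$ of the generators $v_\alpha$, and each of these has $i$-weight less than $m$. By Lemma~\ref{dual} and the choice of $g$, the transpose of $g(\psi_1)\cdots g(\psi_N)$ is the projection of $C$ onto $C^1$ in these degrees. This projection commutes with $\mathfrak{S}_N$. Hence the transpose of $e$ sends every cocycle of degree $q\le n$ to a cocycle of $\Omega$. If $q>0$, that cocycle is a coboundary by Lemma~\ref{poincare}. Thus the transpose of $e$ is zero on $H^q(C)$, and so $e$ is zero on $H_q(\cK(Y(F)))$.
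\end{proof}

With this, the main theorem is established.

\end{document}
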